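\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The largest violation of multipartite Bell inequalities]
{Conjugate tensors, random XOR games and the largest violation of
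multipartite Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P40, 46B28, 60B20}
\keywords{XOR game, Bell inequality, Bell state, tensor norm,
Grothendieck inequality, random tensor}

\begin{abstract}
We determine the largest ratio between the quantum and classical biases of a
multiplayer XOR game, up to a factor depending only on the number of players.
For three players with $m$ questions each, the ratio has order $m^{1/4}$. It
was known to lie between $m^{1/4}$, divided by a power of $\log m$, and
$m^{1/2}$. For the upper bound we pair a tensor with its complex conjugate
through Bell states, and we let the game operator act on the dual of the
resulting norm. For the lower bound we estimate a Gaussian bilinear form
uniformly over product operators, with no logarithmic loss.
\end{abstract}

\maketitle

\section{Introduction}

In an XOR game, a referee sends a question to each of $r$ separated players.
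Each player returns a sign, and the referee looks only at the product of the
signs. These games are the same objects as Bell inequalities for full
correlations. The ratio between the biases attainable with and without
entanglement is called the violation of the game. It measures how much noise
a quantum correlation can bear before it has a classical explanation.

With two players, Tsirelson \cite{tsirelson} showed that the violation is at
most Grothendieck's constant. P\'erez-Garc\'{\i}a, Wolf, Palazuelos,
Villanueva and Junge \cite{pwpvj} discovered that with three players it is
unbounded. Bri\"et and Vidick \cite{bv} then found three-player games with
$m$ questions per player and violation $m^{1/4}$ up to logarithmic factors,
and they proved that no such game has violation above $O(m^{1/2})$. Pisier
\cite{pisier} reduced the logarithmic factors. These works left open the true
rate of growth (see the survey \cite{pv}), and we know of no later improvement
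of either exponent.

In this paper we determine that rate.

\begin{theorem}\label{thm:three}
A three-player XOR game in which some player has at most $m$ questions has
violation at most $16\,m^{1/4}$. Conversely, there is a constant $c>0$ such
that, for every $m$, some three-player XOR game with $m$ questions per player
has violation at least $c\,m^{1/4}$.
\end{theorem}

The same proof handles any number of players, and it accounts for the
available entanglement as well. The following statement combines Corollaries
\ref{cor:upper} and \ref{cor:lower}.

\begin{theorem}\label{thm:general}
Let $r\geq3$. Suppose that player $j$ has $m_j$ questions and a quantum
system of dimension at most $N_j\leq\infty$. Put $n_j=\min(m_j,N_j^2)$ and
order the players so that $n_1\leq\dots\leq n_r$. Then the largest violation
of an XOR game is
\[ (n_1n_2\cdots n_{r-2})^{1/4}, \]
up to a factor depending only on $r$.
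\end{theorem}

Our method comes from the additivity problem for quantum channels. Following
Hayden and Winter \cite{hw}, Collins and Nechita \cite{cn} pair a random
channel with its complex conjugate and feed a Bell state to the pair. They
observe that this input, which a priori gives only a lower bound on the norm
of the pair, is asymptotically optimal. We use conjugate pairing as a source
of \emph{upper} bounds. The largest overlap of a tensor and its conjugate with
weighted Bell states defines a norm $\nu$, and this norm is multiplicative.
Multiplicativity under conjugate pairing, an analogue of Hastings' two-letter
conjecture \cite{hastings}, is the subject of the recent preprint
\cite{pairing}, and we claim no novelty for it.

A direct use of $\nu$ sees only Euclidean norms of strategies, whereas
classical strategies must be bounded question by question. Our new step,
Theorem \ref{thm:main}, is to put the \emph{dual} norm on the state space of
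the players. The norm of the game operator on that space bounds all its
eigenvalues. It is in turn bounded by an optimization over one unit vector per
question, to which Grothendieck's inequality applies. For two players this is
Tsirelson's bound.

The matching examples are a variant of the random games of \cite{bv}. As in
the single-channel estimate of \cite{cn}, we control all inputs at once by
taking, for each rank, a finite net of test subspaces. The logarithms are
removed by a decomposition adapted to the singular values of a product
operator.

Section \ref{sec:norms} collects the facts on tensor norms that we need, with
proofs. Section \ref{sec:games} introduces the games and recalls the earlier
estimates. The upper bound is proved in Section \ref{sec:upper} and the lower
bound in Section \ref{sec:lower}.

\section{A reminder of tensor norms}\label{sec:norms}

Hilbert spaces are complex and finite dimensional, and inner products are
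linear in the second variable. We write $\norm{\cdot}$ for the Euclidean norm
of a vector, $\norm{\cdot}_p$ for the Schatten norms of an operator, and
$[n]=\{1,\dots,n\}$. A \emph{tensor} is an element $s$ of
$H_1\otimes\dots\otimes H_r$. Its $j$-th \emph{marginal} is the partial trace
of $|s\rangle\langle s|$ over all factors except $H_j$. We denote by $L_j(s)$
the trace of the square root of this marginal. Equivalently, $L_j(s)$ is the
trace norm of $s$ viewed as a matrix between $H_j$ and the other factors.

\subsection{Grothendieck's inequality}

We use the complex inequality in the following form. There is a constant
$K<1.41$ \cite{haagerup} such that, for integrable functions $c_1,\dots,c_m$
on a measure space and vectors $u_i$ of norm at most one in a Hilbert space,
\begin{equation}\label{eq:groth}
\int\Norm{\sum_ic_i(y)u_i}\,dy\leq
K\max_{|x_i|\leq1}\int\Bigl|\sum_ic_i(y)x_i\Bigr|\,dy .
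\end{equation}

Let $t=(t_I)$ be a complex array indexed by
$I=(i_1,\dots,i_r)\in[m_1]\times\dots\times[m_r]$. For a family $u=(u^j_i)$
of vectors, with $u^j_i$ in a Hilbert space $E_j$, put
\[ t[u]=\sum_It_I\,u^1_{i_1}\otimes\dots\otimes u^r_{i_r}
   \in E_1\otimes\dots\otimes E_r . \]
Let $\omega_\C(t)$ be the maximum of $|t[x]|$ over complex scalars with
$|x^j_i|\leq1$. The next lemma is a multilinear Grothendieck inequality of the
kind that goes back to Blei \cite{blei} and Tonge \cite{tonge}.

\begin{lemma}\label{lem:groth}
If $\norm{u^j_i}\leq1$ for all $i,j$, then
$L_j(t[u])\leq K^{r-1}\omega_\C(t)$ for every $j$.
\end{lemma}

\begin{proof}
We first show that, for vectors $h_{ik}\in E$ and vectors $u_i\in E'$ of norm
at most one,
\begin{equation}\label{eq:step}
\sum_k\Norm{\sum_ih_{ik}\otimes u_i}\leq
K\max_{|x_i|\leq1}\sum_k\Norm{\sum_ix_ih_{ik}} .
\end{equation}
Let $g$ be a standard complex Gaussian vector in $E$ and put $\kappa=\E|g_1|$.
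Then $\E|\ip gh|=\kappa\norm h$ for $h\in E$. If $z\in E\otimes E'$ is a unit
vector whose marginal has eigenvalues $\lambda_a$, concavity of the square
root gives
\[ \E\norm{(\langle g|\otimes 1)z}
   =\E\Bigl(\sum_a\lambda_a|g_a|^2\Bigr)^{1/2}\geq\kappa . \]
Hence \eqref{eq:step} follows from \eqref{eq:groth} applied to
$c_i(k,g)=\ip g{h_{ik}}$.

By symmetry we may take $j=r$. The triangle inequality for the trace norm
gives
\[ L_r(t[u])\leq\sum_{i_r}\Norm{\sum_{i_1,\dots,i_{r-1}}t_I\,
   u^1_{i_1}\otimes\dots\otimes u^{r-1}_{i_{r-1}}} . \]
Using \eqref{eq:step} $r-1$ times, we replace $u^{r-1},\dots,u^1$ by scalars.
The expression that remains is at most $\omega_\C(t)$.
\end{proof}

\subsection{The Bell phenomenon}

For $s\in\bigotimes_jH_j$ and $s'\in\bigotimes_jH'_j$, let $s\boxtimes s'$ be
their tensor product, regarded as a tensor in $\bigotimes_j(H_j\otimes H'_j)$.
Let $\ol s$ be the complex conjugate of $s$ in fixed orthonormal bases. The
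\emph{injective norm} $\norm s_\e$ is the maximum of
$|\ip{a_1\otimes\dots\otimes a_r}s|$ over unit vectors $a_j$. For density
matrices $\rho_j$ on $H_j$, define
\[ f_s(\rho_1,\dots,\rho_r)=
   \ip s{(\rho_1^{1/2}\otimes\dots\otimes\rho_r^{1/2})s},
   \qquad \nu(s)=\max_{\rho_1,\dots,\rho_r}f_s(\rho_1,\dots,\rho_r)^{1/2}. \]
Writing $\rho_j^{1/2}=b_j^*b_j$, we see that
\begin{equation}\label{eq:nu}
\nu(s)=\max\bigl\{\norm{(b_1\otimes\dots\otimes b_r)s}:
\norm{b_j}_4\leq1\bigr\},
\end{equation}
where $b_j$ may map $H_j$ to any Hilbert space. Thus $\nu$ is a norm. It is
unchanged by complex conjugation and by isometric embeddings of the $H_j$.

The following lemma says that weighted Bell states are optimal for a tensor
paired with its conjugate. Its Cauchy--Schwarz argument is the one used for
reflected entropies in \cite{aflr}; see also \cite{burri}.

\begin{lemma}\label{lem:bell}
Let $a_j\in H_j\otimes H'_j$ be unit vectors with marginals $\rho_j$ and
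$\rho'_j$. Then
\begin{equation}\label{eq:cs}
|\ip{a_1\otimes\dots\otimes a_r}{s\boxtimes s'}|^2\leq
f_s(\rho_1,\dots,\rho_r)\,f_{s'}(\rho'_1,\dots,\rho'_r).
\end{equation}
Moreover, $\norm{s\boxtimes\ol s}_\e=\nu(s)^2$.
\end{lemma}

\begin{proof}
Multiplying out the Schmidt decompositions of the $a_j$, we obtain
$\bigotimes_ja_j=\sum_k\sqrt{\lambda_k}\,e_k\otimes e'_k$. Here the $e_k$ and
the $e'_k$ are orthonormal eigenvectors of $\bigotimes_j\rho_j$ and of
$\bigotimes_j\rho'_j$, with eigenvalues $\lambda_k$. The inner product in
\eqref{eq:cs} equals $\sum_k\sqrt{\lambda_k}\ip{e_k}s\ip{e'_k}{s'}$, while
$f_s=\sum_k\sqrt{\lambda_k}|\ip{e_k}s|^2$. So \eqref{eq:cs} is the
Cauchy--Schwarz inequality. When $s'=\ol s$ we may prescribe the $\rho_j$ and
take $e'_k=\ol{e_k}$, and then the inner product equals
$f_s(\rho_1,\dots,\rho_r)$.
\end{proof}

\subsection{Multiplicativity}

We need multiplicativity under conjugate pairing (cf.\ \cite{pairing}) in the
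form below. We give a full proof, so that nothing here depends on that
preprint.

\begin{theorem}\label{thm:mult}
For all tensors $s,s'$ with $r$ factors,
$\nu(s\boxtimes s')\leq\nu(s)\nu(s')$.
\end{theorem}

The proof uses a conditioning argument in the manner of Raghavendra and Tan
\cite{rt} and of Brand\~ao and Harrow \cite{bh}. Let
$F(\sigma,\tau)=\norm{\sigma^{1/2}\tau^{1/2}}_1$ be the fidelity. We write
$H$, $I$ and $D$ for von Neumann entropy, mutual information and relative
entropy, with natural logarithms. Recall that
$F(\sigma,\tau)\geq e^{-D(\sigma\Vert\tau)/2}$.

\begin{lemma}\label{lem:product}
For every $d$ and $\delta>0$ there is $\gamma>0$ with the following property.
If $n$ is large enough in terms of $d$ and $\delta$, then for every state
$\sigma$ on $(\C^d)^{\otimes n}$ there are a set $T\subset[n]$ with
$\gamma n\leq|T|\leq n/2$ and a product state
$\tau=\bigotimes_{i\in T}\tau_i$ such that
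$F(\sigma_T,\tau)\geq e^{-\delta|T|}$.
\end{lemma}

\begin{proof}
Fix an informationally complete measurement $\mathcal M$ on $A=\C^d$, with $q$
outcomes, and call its outcome $Y$. There is a function $\theta$, depending
only on $\mathcal M$ and tending to $0$ at $0$, such that
\begin{equation}\label{eq:ic}
I(Y:B\,|\,X)\leq\eta\quad\Longrightarrow\quad I(A:B\,|\,X)\leq\theta(\eta)
\end{equation}
for every quantum system $B$ and classical variable $X$. Indeed, let $\phi$ be
the state of $ABX$, and obtain $\phi'$ by replacing each conditional state by
the product of its marginals. Pinsker's inequality gives
$\norm{(\mathcal M\otimes\id)(\phi-\phi')}_1\leq\sqrt{2\eta}$. Since
$\mathcal M$ has a linear left inverse, $\norm{\phi-\phi'}_1\leq c\sqrt\eta$
with $c$ independent of $B$ and $X$. Now
$I(A:B|X)=H(A|BX)_{\phi'}-H(A|BX)_\phi$, and conditional entropy has a modulus
of continuity depending only on $\dim A$ \cite{af}. This proves \eqref{eq:ic}.

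List the $n$ systems as $A_1,\dots,A_n$ in a uniformly random order, and let
$Y_i$ be the outcome of $\mathcal M$ on $A_i$. All entropies below are also
conditioned on the order, so they are invariant under permutations of the
positions. The sequence $h(k)=H(Y_{k+1}|Y_1\dots Y_k)$ is non-increasing and
lies in $[0,\log q]$. Fix an integer $R\geq2$ and put
$k_0=\lfloor n/(4R^{2R})\rfloor$. Among the numbers $R^{2j}k_0$ with
$0\leq j<R$ there is one, say $w$, for which
\[ h(w)-h(R^2w)\leq(\log q)/R . \]
Let $T$ consist of the last $Rw$ positions. Note that $|T|\leq R^2w\leq n/4$.

Let $U\subset T$ and put $e(k)=H(Y_{k+1}|Y_1\dots Y_kA_U)$ for $k\leq R^2w$.
By strong subadditivity, $e$ is non-increasing and $e\leq h$. The chain rule
gives
\[ (R^2w-w)\bigl(h(R^2w)-e(w)\bigr)\leq\sum_{k<R^2w}\bigl(h(k)-e(k)\bigr)
   =I(Y_1\dots Y_{R^2w}:A_U)\leq Rw\log d . \]
Therefore, for every $i\in T\setminus U$,
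\[ I(Y_i:A_U\,|\,Y_1\dots Y_w)=h(w)-e(w)\leq
   \eta_R:=\frac{\log q}R+\frac{R\log d}{R^2-1}. \]

Apply \eqref{eq:ic}, with $U$ the set of elements of $T$ preceding $i$, and
sum over $i\in T$. For at least one order we obtain
\[ \sum_yp_y\,D\Bigl(\sigma^y_T\,\Big\Vert\,\bigotimes_{i\in T}\sigma^y_i\Bigr)
   \leq|T|\,\theta(\eta_R). \]
Here $y$ is the value of $(Y_1,\dots,Y_w)$, $p_y$ is its probability, and
$\sigma^y$ is the conditional state. Also $\sum_yp_y\log(1/p_y)\leq w\log q$.
So for some $y$ the state $\tau=\bigotimes_{i\in T}\sigma^y_i$ satisfies
\[ D(\sigma^y_T\Vert\tau)+\log(1/p_y)\leq
   |T|\bigl(\theta(\eta_R)+(\log q)/R\bigr)\leq2\delta|T|, \]
provided $R$ is large in terms of $d$ and $\delta$. Since
$\sigma_T\geq p_y\sigma^y_T$, we have
$F(\sigma_T,\tau)\geq\sqrt{p_y}\,F(\sigma^y_T,\tau)\geq e^{-\delta|T|}$.
Finally $|T|\geq k_0\geq n/(8R^{2R})$ for large $n$.
\end{proof}

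\begin{proof}[Proof of Theorem \ref{thm:mult}]
We may assume that $\nu(s)=\nu(s')=1$ and that all the spaces are $\C^d$. A
\emph{word} of length $n$ is a tensor $W=w_1\boxtimes\dots\boxtimes w_n$ with
letters $w_i\in\{s,\ol s,s',\ol{s'}\}$. Let $\lambda$ be the supremum of
$\norm W_\e^{1/n}$ over all words of all lengths. It is positive, and it is at
most $\max(\norm s,\norm{s'})$. Since $W\boxtimes\ol W$ is again a word, Lemma
\ref{lem:bell} gives
\begin{equation}\label{eq:word}
\nu(W)\leq\lambda^n\quad\text{for every word $W$ of length $n$.}
\end{equation}
It therefore suffices to prove that $\lambda\leq1$.

Fix $\eta>0$. For $j=r,r-1,\dots,1$, put
$\delta_j=\eta\gamma_{j+1}\cdots\gamma_r$ and let $\gamma_j$ be the constant
of Lemma \ref{lem:product} for $\delta_j$. Put
$\delta_0=\eta\gamma_1\cdots\gamma_r$. The injective norm is
supermultiplicative. Repeating a nearly optimal word, we thus find arbitrarily
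long words $W$ and unit vectors $a_j\in(\C^d)^{\otimes n}$ with
\[ |\ip{a_1\otimes\dots\otimes a_r}W|\geq\lambda^ne^{-\delta_0n}. \]

We now modify $a_1,\dots,a_r$ in turn, and construct sets
$[n]=T_0\supset T_1\supset\dots\supset T_r$. At step $j$, keep the other
vectors fixed and write the overlap with $W$ as $\ip{a_j}v$. Apply Lemma
\ref{lem:product} to the marginal of $v/\norm v$ on $T_{j-1}$. It gives
$T_j\subset T_{j-1}$, with $\gamma_j|T_{j-1}|\leq|T_j|\leq n/2$, and a product
state on $T_j$. The complement of $T_j$ in $[n]$ is large enough to purify
this state. By Uhlmann's theorem, some purification $a'_j$ satisfies
$|\ip{a'_j}v|\geq e^{-\delta_j|T_j|}\norm v$. We replace $a_j$ by $a'_j$.

Put $T=T_r$. Our choice of constants gives $\delta_j|T_j|\leq\eta|T|$ for
$0\leq j\leq r$, so the final overlap has modulus at least
$\lambda^ne^{-(r+1)\eta|T|}$. Every $a_j$ now has a product marginal
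$\bigotimes_{i\in T}\tau_{j,i}$ on $T$. Split $W$ into the letters outside $T$
and those in $T$. By \eqref{eq:cs} and \eqref{eq:word},
\[ \lambda^{2n}e^{-2(r+1)\eta|T|}\leq\lambda^{2(n-|T|)}
   \prod_{i\in T}f_{w_i}(\tau_{1,i},\dots,\tau_{r,i})\leq\lambda^{2(n-|T|)}. \]
Hence $\lambda\leq e^{(r+1)\eta}$, and $\eta$ was arbitrary.
\end{proof}

\section{XOR games and Bell violations}\label{sec:games}

\subsection{Classical and quantum biases}

An XOR game with $m_j$ questions for player $j$ is a non-zero real array
$t=(t_I)$ on $[m_1]\times\dots\times[m_r]$. The referee picks $I$ with
probability proportional to $|t_I|$, and the players win if the product of
their answers has the sign of $t_I$. We only consider ratios, so we do not
normalize $t$. The \emph{classical bias} is
\[ \omega(t)=\max_{x^j_i=\pm1}\ \sum_It_I\,x^1_{i_1}\cdots x^r_{i_r}. \]
Splitting scalars into real and imaginary parts shows that
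$\omega(t)\leq\omega_\C(t)\leq2^r\omega(t)$.

In a quantum strategy, player $j$ answers question $i$ by measuring a
selfadjoint contraction $X^j_i$ on $\C^{N_j}$. The best bias over all shared
states, allowing one player to reverse all answers, is the operator norm of
the \emph{game operator}
\begin{equation}\label{eq:game}
G=\sum_It_I\,X^1_{i_1}\otimes\dots\otimes X^r_{i_r}.
\end{equation}
For $\mathbf m=(m_j)$ and $\mathbf N=(N_j)$, let $V(\mathbf m,\mathbf N)$ be
the supremum of $\norm G_\infty/\omega(t)$ over games and strategies of these
sizes. The value $N_j=\infty$ means that all finite dimensions are allowed. By
compression, this also covers tensor products of infinite dimensional spaces.
Padding with zeros shows that $V$ is non-decreasing in each parameter.

\subsection{The random game model}\label{subsec:model}

Let $N_1,\dots,N_r$ be powers of two.Let $P^j_i$, for $i\in[N_j^2]$, be the tensor products of Pauli matrices
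acting on $\C^{N_j}$. They are selfadjoint unitaries with
$\Tr(P^j_iP^j_{i'})=N_j\delta_{ii'}$. Let $g$ and $g'$ be independent standard
real Gaussian vectors in $\bigotimes_j\R^{N_j}$. We shall study the game
\begin{equation}\label{eq:model}
t_I=\operatorname{Re}\ip{g'}{(P^1_{i_1}\otimes\dots\otimes P^r_{i_r})g}.
\end{equation}
This is a decoupled version of the construction of Bri\"et and Vidick.

\subsection{Known bounds}

For three players, the earlier estimates are as follows. We do not use them.

\begin{theorem}[\cite{pwpvj,bv}]
Let $r=3$. There are constants $c,C>0$ such that
\[ V(\mathbf m,\mathbf N)\leq C\min_jN_j^{1/2}\qquad\text{and}\qquad
   V(\mathbf m,\mathbf N)\leq C\min_jm_j^{1/2}. \]
If $N\geq2$ is a power of two and $N_j=N$, $m_j=N^2$ for all $j$, then
$V(\mathbf m,\mathbf N)\geq cN^{1/2}(\log N)^{-5/2}$.
\end{theorem}

A smaller power of the logarithm was obtained in \cite{pisier}. The dependence
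on the dimension was thus known up to logarithms, but the dependence on the
number of questions had a quadratic gap. The bound $m^{1/2}$ comes from
replacing one player by random signs and applying the two-player theory. It
makes no use of the fact that the other two players act on separate systems
while both are entangled with the first. In our argument this fact enters
through Theorem \ref{thm:mult}.

\section{Confining the eigenvalues of a game operator}\label{sec:upper}

\subsection{Main result}

Let $\nu^*(\xi)=\max\{|\ip s\xi|:\nu(s)\leq1\}$ be the norm dual to $\nu$.

\begin{theorem}\label{thm:main}
Let $G$ be the game operator \eqref{eq:game}, and put $n_j=\min(m_j,N_j^2)$.
Then
\[ \norm G_\infty\leq\beta(t):=\max\bigl\{\nu^*(t[u]):
   u^j_i\in\C^{n_j},\ \norm{u^j_i}\leq1\bigr\}. \]
\end{theorem}

The proof rests on two lemmas about $\nu^*$. By an \emph{atom} of
$\bigotimes_jH_j$ we mean a tensor $(F_1\otimes\dots\otimes F_r)s$, where
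$s\in\bigotimes_jH_j$ satisfies $\nu(s)\leq1$ and $F_j$ is an operator on
$H_j$ with $\norm{F_j}_2\leq1$.

\begin{lemma}\label{lem:atoms}
For every tensor $s$ and all operators $b_j,F_j$ from $H_j$ to arbitrary
Hilbert spaces,
\begin{align}
\nu^*\bigl((b_1\otimes\dots\otimes b_r)s\bigr)
&\leq\norm s\prod_j\norm{b_j}_4,\label{eq:s4}\\
\nu^*\bigl((F_1\otimes\dots\otimes F_r)s\bigr)
&\leq\nu(s)\prod_j\norm{F_j}_2.\label{eq:s2}
\end{align}
The unit ball of $\nu^*$ is the convex hull of the atoms.
\end{lemma}

\begin{proof}
For any tensor $z$, formula \eqref{eq:nu} gives
\[ |\ip z{(\textstyle\bigotimes_jb_j)s}|\leq
   \norm{(\textstyle\bigotimes_jb_j^*)z}\,\norm s\leq
   \nu(z)\norm s\prod_j\norm{b_j}_4 . \]
This is \eqref{eq:s4}. By polar decomposition, $F_j=b_jc_j$ with
$\norm{b_j}_4=\norm{c_j}_4=\norm{F_j}_2^{1/2}$. Applying \eqref{eq:s4} to the
$b_j$ and \eqref{eq:nu} to the $c_j$ gives \eqref{eq:s2}.

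The atoms therefore form a compact subset of the unit ball of $\nu^*$, and
this set is invariant under multiplication by phases. Let $\nu(z)=1$, and
choose the $\rho_j$ so that $f_z(\rho_1,\dots,\rho_r)=1$. Then
$\xi=(\bigotimes_j\rho_j^{1/2})z$ is an atom and $\ip z\xi=1$. So the atoms
and the unit ball of $\nu^*$ have the same support function, which proves the
last assertion.
\end{proof}

In the next lemma, a tensor product of spaces of operators plays two roles.
Its elements are tensors, and so have a norm $\nu^*$. They are also operators,
and so act on other tensors.

\begin{lemma}\label{lem:action}
Let $E_j$ be a linear space of operators on $H_j$, with the Hilbert--Schmidt
inner product. For $\zeta\in\bigotimes_jE_j$ and $s\in\bigotimes_jH_j$,
\[ \nu^*(\zeta s)\leq\nu^*(\zeta)\,\nu(s). \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:atoms}, it is enough to show that
$\nu^*(\zeta s)\leq\nu(s)$ when $\zeta=(\bigotimes_jF_j)s'$ is an atom of
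$\bigotimes_jE_j$. Define
\[ \widehat F_j:E_j\otimes H_j\to H_j,\qquad
   \widehat F_j(e\otimes x)=F_j(e)\,x . \]
Summing over orthonormal bases of $E_j$ and $H_j$, we find
$\norm{\widehat F_j}_2=\norm{F_j}_2\leq1$. Moreover
\[ \zeta s=(\widehat F_1\otimes\dots\otimes\widehat F_r)(s'\boxtimes s), \]
since both sides are bilinear in $(s',s)$ and agree on product tensors. By
\eqref{eq:s2} and Theorem \ref{thm:mult},
$\nu^*(\zeta s)\leq\nu(s'\boxtimes s)\leq\nu(s')\nu(s)\leq\nu(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xi=(\bigotimes_jF_j)s$ be an atom of the state space
$\bigotimes_j\C^{N_j}$, and put
\[ u^j_i=X^j_iF_j . \]
Since $X^j_i$ is a contraction, $\norm{u^j_i}_2\leq1$. For fixed $j$, these
operators lie in a subspace $E_j$ of dimension $n_j$ of the $N_j\times N_j$
matrices. With the Hilbert--Schmidt inner product, $E_j$ is a copy of
$\C^{n_j}$, so $\nu^*(t[u])\leq\beta(t)$. We have $G\xi=t[u]\,s$, and Lemma
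\ref{lem:action} gives $\nu^*(G\xi)\leq\beta(t)$.

By Lemma \ref{lem:atoms}, it follows that
$\nu^*(G\xi)\leq\beta(t)\nu^*(\xi)$ for every vector $\xi$. Taking for $\xi$
an eigenvector, we see that each eigenvalue of $G$ has modulus at most
$\beta(t)$. As $G$ is selfadjoint, the theorem follows.
\end{proof}

\subsection{Application to Bell violations}

It remains to compare $\nu^*$ with the trace norms $L_j$, which Lemma
\ref{lem:groth} controls.

\begin{lemma}\label{lem:flatten}
For $\zeta\in\C^{n_1}\otimes\dots\otimes\C^{n_r}$,
\[ \nu^*(\zeta)\leq(n_1\cdots n_{r-2})^{1/4}
   \sqrt{L_{r-1}(\zeta)\,L_r(\zeta)} . \]
\end{lemma}

\begin{proof}
Let $\rho$ and $\sigma$ be the last two marginals of $\zeta$, and put
$L=\Tr\rho^{1/2}\cdot\Tr\sigma^{1/2}$. Each of $\rho$, $\sigma$ acts on its
own factor, and negative powers are taken on the support. The tensor
$s=\rho^{-1/8}\sigma^{-1/8}\zeta$ satisfies
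\[ \norm s^2=\ip{\rho^{-1/4}\zeta}{\sigma^{-1/4}\zeta}\leq
   \norm{\rho^{-1/4}\zeta}\,\norm{\sigma^{-1/4}\zeta}=L^{1/2}. \]
Now $\zeta=(1\otimes\dots\otimes1\otimes\rho^{1/8}\otimes\sigma^{1/8})s$. The
Schatten $4$-norms of these $r$ operators have product
$(n_1\cdots n_{r-2})^{1/4}L^{1/4}$, and we conclude by \eqref{eq:s4}.
\end{proof}

\begin{corollary}\label{cor:upper}
With $n_j=\min(m_j,N_j^2)$, and for any ordering of the players,
\[ V(\mathbf m,\mathbf N)\leq2^rK^{r-1}(n_1\cdots n_{r-2})^{1/4}. \]
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main}, Lemma \ref{lem:flatten}, Lemma \ref{lem:groth}
and the inequality $\omega_\C\leq2^r\omega$.
\end{proof}

For $r=3$ the constant is $8K^2<16$. This proves the first half of Theorem
\ref{thm:three}.

\section{Examples with optimal violation}\label{sec:lower}

\subsection{A uniform bound over product operators}

We keep the Gaussian vectors $g,g'$ of Section \ref{subsec:model} and put
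$N=\max_jN_j$. The classical bias of the random game is controlled by the
following estimate.

\begin{theorem}\label{thm:chaos}
There is a constant $C_r$ such that, with probability at least $1-1/200$, all
complex matrices $X_j$ of size $N_j\times N_j$ satisfy
\[ |\ip{g'}{(X_1\otimes\dots\otimes X_r)g}|\leq C_rN\prod_j\norm{X_j}_2 . \]
\end{theorem}

We first treat test operators of bounded local rank. For an operator $Q$ on
$(\C^k)^{\otimes r}$, let
\[ M(Q)=\max\bigl|\ip{g'}{(U_1\otimes\dots\otimes U_r)\,Q\,
   (V_1\otimes\dots\otimes V_r)^*g}\bigr|, \]
where the maximum is over contractions $U_j,V_j:\C^k\to\C^{N_j}$. Put also
\[ \Delta(Q)=\sqrt{Nk}\,\norm Q_2+Nk\,\norm Q_\infty . \]

\begin{lemma}\label{lem:net}
For every $c\geq1$,
$\ \P\bigl(M(Q)>8c\,\Delta(Q)\bigr)\leq4\,(12r)^{4rNk}e^{-cNk}$.
\end{lemma}

\begin{proof}
Let $B\neq0$ be a real matrix with singular values $b_i$. For
$|\lambda|\leq1/(2\norm B_\infty)$,
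\[ \E\,e^{\lambda\ip{g'}{Bg}}=\prod_i(1-\lambda^2b_i^2)^{-1/2}\leq
   e^{\lambda^2\norm B_2^2}. \]
Take $|\lambda|=\min(\sqrt v/\norm B_2,\,1/(2\norm B_\infty))$ in Markov's
inequality. It shows that $|\ip{g'}{Bg}|$ exceeds
$2\sqrt v\norm B_2+2v\norm B_\infty$ with probability at most $2e^{-v}$. For
complex $B$ we treat the real and imaginary parts separately, and get
\begin{equation}\label{eq:tail}
\P\bigl(|\ip{g'}{Bg}|>4\sqrt v\norm B_2+4v\norm B_\infty\bigr)\leq4e^{-v}.
\end{equation}

The contractions $\C^k\to\C^{N_j}$ form the unit ball of a normed space of
real dimension at most $2Nk$. This ball has a $1/(4r)$-net of size at most
$(12r)^{2Nk}$. The inner product defining $M(Q)$ is real-linear in each of the
$2r$ contractions. Moving them to the nets, one at a time, changes it by at
most $M(Q)/2$ in total. Hence $M(Q)$ is at most twice the maximum over the
nets. We conclude by \eqref{eq:tail}, with $v=cNk$, and a union bound.
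\end{proof}

Cutting each $X_j$ separately into dyadic pieces would cost a power of
$\log N$. Instead, we compare each factor with the product of all the others.

\begin{lemma}\label{lem:decomp}
For each $j$, let $d_j:[N_j]\to(0,\infty)$ be non-increasing, with
$\sum_id_j(i)^2\leq1$. There are operators $Q_{j,\ell}$ and $Q'_{j,\ell}$ on
$(\C^{2^\ell})^{\otimes r}$, for $j\in[r]$ and
$0\leq\ell\leq\lceil\log_2N\rceil$, which depend only on $d_1,\dots,d_r$ and
have the following properties. First,
\[ \sum_{j,\ell}\bigl(\Delta(Q_{j,\ell})+\Delta(Q'_{j,\ell})\bigr)\leq25rN . \]
Second, whenever $X_j=U_j\diag(d_j)V_j^*$ with $U_j,V_j$ contractions,
\[ |\ip{g'}{(X_1\otimes\dots\otimes X_r)g}|\leq
   \sum_{j,\ell}\bigl(M(Q_{j,\ell})+M(Q'_{j,\ell})\bigr). \]
\end{lemma}

\begin{proof}
Call $\lev(i)=\lceil\log_2i\rceil$ the \emph{level} of a positive integer $i$.
For a finite non-increasing sequence $z\geq0$ with $\sum_iz(i)^2\leq1$, put
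\[ \widehat z_\ell=2^{\ell/2}\max\{z(i):\lev(i)\geq\ell\}, \]
an empty maximum being zero. Level $\ell-1$ has at least $2^{\ell-2}$
elements, so $\widehat z_\ell^{\,2}\leq4\sum_{\lev(i)=\ell-1}z(i)^2$ for
$\ell\geq1$. Hence $\sum_\ell\widehat z_\ell^{\,2}\leq5$.

For each $j$, list the multi-indices $(i_l)_{l\neq j}$ in decreasing order of
$\prod_{l\neq j}d_l(i_l)$, breaking ties lexicographically. Let $\pos_j(I)$ be
the position of $(i_l)_{l\neq j}$ in this list. A multi-index is preceded by
all those that are coordinatewise smaller, so $\pos_j(I)\geq i_l$ for every
$l\neq j$. Let $x_{j,\ell}$ be the number $\widehat z_\ell$ for $z=d_j$, and
let $y_{j,\ell}$ be the same number for the list of products. By
Cauchy--Schwarz, and since $\sum_\ell2^\ell\leq4N$,
\begin{equation}\label{eq:sums}
\sum_\ell x_{j,\ell}\,y_{j,\ell}\leq5,\qquad
\sum_\ell\sqrt{N2^\ell}\,x_{j,\ell}\leq5N .
\end{equation}

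We now partition the set of multi-indices. Let
\[ B_{j,\ell}=\{I:\lev(\pos_j(I))=\ell<\lev(i_j)\}. \]
On $B_{j,\ell}$ the coordinate $i_j$ is strictly larger than all the others,
so these sets are disjoint. We put each remaining $I$ in a set $A_{j,\ell}$,
where $i_j$ is its first largest coordinate and $\ell=\lev(i_j)$. Thus
$\lev(\pos_j(I))\geq\ell$ on $A_{j,\ell}$. Split the diagonal matrix
$\bigotimes_j\diag(d_j)$ according to this partition. We estimate the
contribution of each piece to the inner product, writing $k=2^\ell$. When
$k>N_l$, matrices on the $l$-th factor are padded with zeros.

The piece on $A_{j,\ell}$ is supported in $[k]^r$, and we take it as
$Q_{j,\ell}$. It contributes at most $M(Q_{j,\ell})$. Moreover
$\norm{Q_{j,\ell}}_2\leq x_{j,\ell}$ and
$\norm{Q_{j,\ell}}_\infty\leq x_{j,\ell}y_{j,\ell}/k$, so
\begin{equation}\label{eq:A}
\Delta(Q_{j,\ell})\leq\sqrt{Nk}\,x_{j,\ell}+Nx_{j,\ell}y_{j,\ell}.
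\end{equation}

The set $B_{j,\ell}$ is a Cartesian product, so its piece contributes
$\ip{g'}{(Z\otimes Y)g}$. Here $Z$ acts on the $j$-th factor and
$\norm Z_\infty\leq x_{j,\ell}/\sqrt k$, while
\[ Y=\Bigl(\bigotimes_{l\neq j}U_l\Bigr)S
     \Bigl(\bigotimes_{l\neq j}V_l\Bigr)^* . \]
The matrix $S$ is diagonal and supported in $[k]^{r-1}$. It has at most $k$
non-zero entries, each at most $y_{j,\ell}/\sqrt k$. Since $Y$ has rank at
most $k$, the $j$-th marginal of $(1\otimes Y)g$ has rank at most $k$. Choose
a partial isometry $V':\C^k\to\C^{N_j}$ onto its support. Then
$ZV'=(x_{j,\ell}/\sqrt k)\,U'$ for some contraction $U'$, and
\[ (Z\otimes Y)g=\frac{x_{j,\ell}}{\sqrt k}\,(U'V'^*\otimes Y)g . \]
The contribution is therefore at most $M(Q'_{j,\ell})$, where
$Q'_{j,\ell}=(x_{j,\ell}/\sqrt k)\,1_k\otimes S$. This diagonal matrix has at
most $k^2$ non-zero entries, each at most $x_{j,\ell}y_{j,\ell}/k$. As
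$k\leq2N$,
\begin{equation}\label{eq:B}
\Delta(Q'_{j,\ell})\leq3Nx_{j,\ell}y_{j,\ell}.
\end{equation}
Summing \eqref{eq:A} and \eqref{eq:B} with the help of \eqref{eq:sums} gives
the bound $25rN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Suppose that $\norm{X_j}_2\leq1$. Round each singular value $b$ of $X_j$ up to
the least integer power of $2$ which is at least $\max(b,N^{-1/2})$. The
squares of the rounded values sum to at most $8$. Dividing by $\sqrt8$, we get
a sequence $d_j$ as in Lemma \ref{lem:decomp}, and
$X_j=\sqrt8\,U_j\diag(d_j)V_j^*$ for some contractions $U_j,V_j$.

Each $d_j$ is monotone, has length $N_j\leq N$, and takes values in a fixed
set of at most $N$ numbers. So at most $4^{rN}$ tuples $(d_1,\dots,d_r)$
occur. Apply Lemma \ref{lem:net} to all the operators that Lemma
\ref{lem:decomp} attaches to these tuples. The probability that one of them
has $M(Q)>8c\,\Delta(Q)$ is at most
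\[ \sum_{\ell\geq0}4^{rN}\cdot8r\,(12r)^{4rN2^\ell}e^{-cN2^\ell}. \]
This is below $1/200$ once $c$ is large in terms of $r$ alone. Outside this
event, the claim holds with $C_r=8^{r/2}\cdot200\,cr$.
\end{proof}

\subsection{The violation of the random game}

\begin{corollary}\label{cor:lower}
Let $r\geq3$, and suppose that the numbers $n_j=\min(m_j,N_j^2)$ are in
non-decreasing order. Then
\[ V(\mathbf m,\mathbf N)\geq c_r(n_1\cdots n_{r-2})^{1/4}, \]
where $c_r>0$ depends only on $r$.
\end{corollary}

\begin{proof}
By monotonicity we may decrease the parameters. For $j\leq r-2$, replace $N_j$
by the largest power of two not exceeding $\sqrt{n_j}$. Then put
$N_{r-1}=N_r=N_{r-2}=N$, and $m_j=N_j^2$ for all $j$. Let $t$ be the game
\eqref{eq:model}, and write $\Lambda=\prod_jN_j$.

Given signs $x^j_i$, the matrices $X_j=\sum_ix^j_iP^j_i$ have
$\norm{X_j}_2=N_j^{3/2}$, and
$t[x]=\operatorname{Re}\ip{g'}{(\bigotimes_jX_j)g}$. By Theorem
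\ref{thm:chaos}, with probability at least $1-1/200$,
\[ \omega(t)\leq C_rN\Lambda^{3/2}. \]

For the quantum strategy, take $X^j_i=P^j_i$. Expansion in the Pauli basis
gives
\[ G=\frac\Lambda2\bigl(|g\rangle\langle g'|+|g'\rangle\langle g|\bigr). \]
Since $g$ and $g'$ are real,
$\ip g{Gg'}\geq\frac\Lambda2\norm g^2\norm{g'}^2$. Hence
$\norm G_\infty\geq\frac\Lambda2\norm g\norm{g'}$. The Paley--Zygmund
inequality gives $\P(\norm g^2\geq\Lambda/2)\geq1/12$, so
$\norm G_\infty\geq\Lambda^2/4$ with probability at least $1/144$.

With positive probability both estimates hold, and then
\[ \frac{\norm G_\infty}{\omega(t)}\geq\frac{\Lambda^{1/2}}{4C_rN}
   =\frac{(N_1\cdots N_{r-2})^{1/2}}{4C_r}. \]
It remains to note that $N_j\geq\sqrt{n_j}/2$ for $j\leq r-2$.
\end{proof}

This completes the proofs of Theorems \ref{thm:three} and \ref{thm:general}.

\begin{remark}
By duality, Theorem \ref{thm:three} determines the resistance of tripartite
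correlations to noise. Every quantum correlation tensor
$\ip\psi{(X^1_i\otimes X^2_j\otimes X^3_k)\psi}$ with $m$ settings per party
becomes a mixture of classical ones when multiplied by $m^{-1/4}/16$. The
order $m^{-1/4}$ cannot be improved.
\end{remark}

Two questions remain. Our upper bound uses the tensor product structure of the
state space, and we do not know whether it holds for commuting-operator
strategies. Also, for two players the quantity $\beta(t)$ of Theorem
\ref{thm:main}, with unrestricted dimensions, is exactly the quantum bias. It
would be interesting to know whether, for three players, the two agree up to a
constant for every game.

\begin{thebibliography}{99}

\bibitem{aflr} C.~Akers, T.~Faulkner, S.~Lin and P.~Rath,
\emph{Entanglement of purification in random tensor networks},
arXiv:2306.06163.

\bibitem{af} R.~Alicki and M.~Fannes, \emph{Continuity of quantum conditional
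information}, J. Phys. A 37 (2004).

\bibitem{blei} R.~Blei, \emph{Multidimensional extensions of the Grothendieck
inequality and applications}, Ark. Mat. 17 (1979).

\bibitem{bh} F.~Brand\~ao and A.~Harrow, \emph{Product-state approximations to
quantum states}, Comm. Math. Phys. 342 (2016).

\bibitem{bv} J.~Bri\"et and T.~Vidick, \emph{Explicit lower and upper bounds
on the entangled value of multiplayer XOR games}, Comm. Math. Phys. 321
(2013).

\bibitem{burri} L.~Burri, \emph{Min-reflected entropy = doubly minimized Petz
R\'enyi mutual information of order 1/2}, arXiv:2502.18433.

\bibitem{cn} B.~Collins and I.~Nechita, \emph{Random quantum channels II:
Entanglement of random subspaces, R\'enyi entropy estimates and additivity
problems}, Adv. Math. 226 (2011).

\bibitem{pairing} \emph{Exact multiplicativity under conjugate pairing:
$\mathsf{QMA}(k)$ parallel repetition, channel norms, and entanglement},
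preprint, arXiv:2612.47141.

\bibitem{haagerup} U.~Haagerup, \emph{A new upper bound for the complex
Grothendieck constant}, Israel J. Math. 60 (1987).

\bibitem{hastings} M.~B.~Hastings, \emph{Superadditivity of communication
capacity using entangled inputs}, Nature Physics 5 (2009).

\bibitem{hw} P.~Hayden and A.~Winter, \emph{Counterexamples to the maximal
$p$-norm multiplicativity conjecture for all $p>1$}, Comm. Math. Phys. 284
(2008).

\bibitem{pv} C.~Palazuelos and T.~Vidick, \emph{Survey on nonlocal games and
operator space theory}, J. Math. Phys. 57 (2016).

\bibitem{pwpvj} D.~P\'erez-Garc\'{\i}a, M.~M.~Wolf, C.~Palazuelos,
I.~Villanueva and M.~Junge, \emph{Unbounded violation of tripartite Bell
inequalities}, Comm. Math. Phys. 279 (2008).

\bibitem{pisier} G.~Pisier, \emph{Tripartite Bell inequality, random matrices
and trilinear forms}, arXiv:1203.2509.

\bibitem{rt} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global
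cardinality constraints using SDP hierarchies}, Proceedings of SODA 2012.

\bibitem{tonge} A.~Tonge, \emph{The von Neumann inequality for polynomials in
several Hilbert--Schmidt operators}, J. London Math. Soc. (2) 18 (1978).

\bibitem{tsirelson} B.~S.~Tsirelson, \emph{Quantum analogues of the Bell
inequalities. The case of two spatially separated domains}, J. Soviet Math. 36
(1987).

\end{thebibliography}

\end{document}
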